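\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fib}{\mathrm{Fib}}
\renewcommand{\Vec}{\mathrm{Vec}}
\newcommand{\TT}{\mathcal{TT}_3}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
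\newcommand{\ph}{\varphi}

\title[Closed walks and Fibonacci composites]{Closed Walks and Finite Composites\\ of the Fibonacci Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of He and Liu's classification of the finite composites
of the Fibonacci category with a pointed fusion category, and of the finite
quotients of $\Fib*\Fib$. Unitarity is not assumed. Braid relations of length
at least four are excluded by a single trace on a six-dimensional space of
closed walks. This trace must be totally nonnegative, and it equals
$2+\sqrt5$ whatever the length. The surviving categories are shown to be
unique by means of canonical half-braidings and one entry of the Fibonacci
associator. The equivalences obtained are themselves unique, so the
categorical action drops out of the classification data. The proof applies
over every field of characteristic zero containing $\sqrt5$.
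\end{abstract}

\maketitle

\section{Introduction}

When two subfactors are stacked, their even parts generate a tensor category
of bimodules over the middle factor. This category is a quotient of the free
product of the two even parts, and it records their relative position. One is
thus led to ask which fusion categories can be generated by two prescribed
ones. Bisch and Haagerup treated the case of two finite groups \cite{BH}. The
smallest ingredient that does not come from a group is the Fibonacci category
$\Fib$, whose generator satisfies $\tau\otimes\tau\cong\one\oplus\tau$.

Liu classified the unitary composites of $\Fib$ with $\Vec_{\Z/2\Z}$ and with
itself, using graph planar algebras \cite{Liu}. Izumi, Morrison and Penneys
obtained uniqueness and a finite range of nonexistence by skein theory
\cite{IMP}, and Edie-Michell studied unitary composites with cyclic groups
\cite{EM}. He and Liu recently removed unitarity and allowed any pointed
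fusion category \cite{HL1}. We give a simpler proof of their two main
theorems.

A \emph{finite composite} of two fusion categories is a dominant tensor
functor from their free product to a fusion category. An equivalence of
composites must intertwine the functors. Let $\TT$ be the rank-six category
recalled in Section~\ref{sec:prelim}.

\begin{theorem}[Two Fibonacci factors]\label{thm:two}
Up to equivalence, $\Fib*\Fib$ has exactly three finite quotients, with
targets
\[
 \Fib,\qquad \Fib\boxtimes\Fib,\qquad \TT .
\]
The first alternating relation between the two generators is respectively
$a\cong b$, $ab\cong ba$ and $aba\cong bab$.
\end{theorem}

\begin{theorem}[Fibonacci--pointed composites]\label{thm:pointed}
Let $G$ be a finite group and $\Omega\in Z^3(G,\CC^\times)$. Finite composites
$\Fib*\Vec_G^\Omega\to\cE$ are classified, up to the equivalence of
Definition~\ref{def:datum}, by a dominant tensor functor
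$\Vec_G^\Omega\to\Vec_H^\omega$, a subgroup $K\le H$, and an element
$n\in N_H(K)/K$ with $n^2=1$. The target is
\[
 \cE\simeq\cB\rtimes^\omega H,\qquad
 \cB=\begin{cases}
 \Fib^{\boxtimes H/K},&n=1,\\
 \TT^{\boxtimes (H/K)/\langle n\rangle},&n\ne1,
 \end{cases}
\]
where $H$ acts on $\cB$ by the unique categorical action that permutes the
Fibonacci generators as it permutes $H/K$.
\end{theorem}

In \cite[Theorem~9.4]{HL1} the categorical action and its coherence cells are
part of the data. Theorem~\ref{thm:pointed} implies that statement and shows
that these items are redundant; see Remark~\ref{rem:data}.

The known proofs have two difficult steps. The first is to exclude a braid
relation of length $m\ge4$ between two Fibonacci objects. In \cite{HL1} this
uses the representations of dihedral Hecke algebras, sphericalization, three
theorems of Ostrik on formal codegrees, and separate arguments for
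$m=4,5,6,10$. The companion paper \cite{HL2} relies on the same result. We
replace it by one computation that does not depend on $m$. The Grothendieck
ring acts on the closed walks of length six in the fusion graph, and the
rotation-invariant part has dimension six. There we find a trace equal to
$2+\sqrt5$ whose Galois conjugate ought to be nonnegative.

The second step is uniqueness. In \cite{HL1} it rests on a jellyfish
calculation for two generators and on the theory of twisted Deligne products
\cite{ENO} for several. In \cite{HL2} it rests on matrix computations for two
generators and on a cellular argument in a quotient of the square of the Davis
complex. Here we observe that each braid isomorphism has a canonical
normalization, as a half-braiding. One entry of the Fibonacci associator shows
that the two normalizations available for a pair of generators agree. An
induction on length then handles any number of generators.

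Several ingredients come from earlier work. The derivation of the Coxeter
group in Section~\ref{sec:coxeter} is that of \cite[Theorem~3.1]{HL2},
phrased with the Frobenius reciprocity count of \cite{IMP}. Comparing two
categories through their left and right Fibonacci actions is also an idea of
\cite{HL2}, where the existence part of Theorem~\ref{thm:unique} is first
proved. The passage to conjugates and normal forms in
Section~\ref{sec:classification} follows \cite{EM,HL1}. Loops in the fusion
graph are the basic tool of \cite{Liu}. Our space of walks is a categorical
trace in the sense of \cite{GK,BPW}, and the operators on it are modelled on
the topological symmetry of the golden chain \cite{golden}. No result of
\cite{HL1,HL2} is used without proof. As in \cite{HL1}, the existence of $\TT$
is quoted.

Sections~\ref{sec:prelim} and~\ref{sec:coxeter} introduce exchange maps and
the Coxeter group. Section~\ref{sec:walks} contains the obstruction, and
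Section~\ref{sec:unique} proves uniqueness and Theorem~\ref{thm:two}.
Section~\ref{sec:classification} proves Theorem~\ref{thm:pointed}. Examples
and other ground fields come last.

\section{Tensor-categorical preliminaries}\label{sec:prelim}

\subsection{Conventions and quoted results}

The ground field is $\CC$ until Section~\ref{sec:fields}. We suppress
associators, write $XY$ for $X\otimes Y$, and let an object stand for its
identity morphism. Put $\ph=(1+\sqrt5)/2$ and $\psi=1-\ph$. In the channels
$(\one,\tau)$, the only nonscalar block of the associator of $\Fib$ is the
involutive matrix
\begin{equation}\label{eq:F}
 \begin{pmatrix}-\psi&-\psi\\ 1&\psi\end{pmatrix}.
\end{equation}
Fix $\Delta:\tau\to\tau\tau$ and $\mu:\tau\tau\to\tau$ with $\mu\Delta=\id$.
The lower right entry of \eqref{eq:F} gives
\begin{equation}\label{eq:triangle}
 \mu(\mu\otimes\tau)(\tau\otimes\Delta)\Delta
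 =\mu(\tau\otimes\mu)(\Delta\otimes\tau)\Delta=\psi\,\id_\tau .
\end{equation}

A tensor functor out of a free product is the same as a pair of tensor
functors out of the factors, and likewise for monoidal isomorphisms. So a
finite composite is a pair of tensor functors whose images generate the
target. We use freely that the module endofunctors of a fusion category,
regarded as a one-sided module over itself, are the multiplications on the
other side \cite[Section~7.12]{EGNO}.

There is a unitary fusion category $\TT$ of rank six generated by two copies
of $\Fib$, whose generators satisfy $aba\cong bab$ and $ab\not\cong ba$; see
\cite[Section~5]{IMP} and \cite{Liu,MP}. We need nothing else about it.

We also use four standard facts on Coxeter groups \cite{Bou,GP}.
\begin{enumerate}
\item[(C1)] A group generated by a set $S$ of involutions is a Coxeter group
on $S$ if it satisfies the exchange condition: whenever $s\in S$ and
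$\ell(sw)\le\ell(w)$, deleting a suitable letter from any reduced expression
of $w$ gives $sw$.
\item[(C2)] Any two reduced expressions of an element are related by braid
moves.
\item[(C3)] For $I\subseteq S$, each coset $W_Iw$ has a unique shortest
element $v$, and $\ell(uv)=\ell(u)+\ell(v)$ for $u\in W_I$. For $t\in S$,
either $vt$ is shortest in its coset or $vt=rv$ with $r\in I$ (Deodhar's
lemma).
\item[(C4)] The Coxeter graph of a finite Coxeter group is a forest.
\end{enumerate}

\subsection{Fibonacci objects}

\begin{lemma}\label{lem:rigid}
A tensor functor $\iota$ from $\Fib$ to a fusion category is fully faithful.
If $\iota'$ is another and $\iota(\tau)\cong\iota'(\tau)$, there is exactly
one monoidal isomorphism $\iota\cong\iota'$.
\end{lemma}

\begin{proof}
The object $a=\iota(\tau)$ is self-dual. It does not contain $\one$, since
$a=\one\oplus X$ would give $X\oplus XX\cong\one$. Hence
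$\dim\End(a)=\dim\Hom(\one,\one\oplus a)=1$, and $\iota$ is fully faithful.

It remains to compare a tensor autoequivalence of $\Fib$ with the identity.
Its tensorator is a pair of scalars $(x,y)$ on the summands $\one,\tau$ of
$\tau\tau$. The off-diagonal entries of \eqref{eq:F} force $x=y^2$. Rescaling
$\tau$ by $z$ changes the pair to $(z^2x,zy)$, so exactly one $z$ makes it
trivial.
\end{proof}

A \emph{Fibonacci family} in a fusion category $\cC$ is a family of tensor
functors $\iota_s:\Fib\to\cC$, $s\in S$, such that the objects
$a_s=\iota_s(\tau)$ are pairwise nonisomorphic. By Lemma~\ref{lem:rigid}, a
tensor equivalence with $a_s\mapsto a'_s$ up to isomorphism intertwines
$\iota_s$ and $\iota'_s$ in a unique way. The \emph{graph} of the family joins
$s$ and $t$ when $a_sa_t\not\cong a_ta_s$.

For simple $X$, Frobenius reciprocity gives
$\dim\End(a_sX)=1+\dim\Hom(X,a_sX)$. Suppose $a_sX$ is simple as well. Then
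$Z\mapsto\iota_s(Z)X$ identifies the regular left module $\Fib$ with the
additive span of $X$ and $a_sX$. We call this span a \emph{left $s$-block},
with \emph{lower} object $X$ and \emph{upper} object $a_sX$. On an upper
object $Y$, the maps $\Delta$ and $\mu$ induce
\[
 \Delta_s:Y\to a_sY,\qquad \mu_s:a_sY\to Y,\qquad \mu_s\Delta_s=\id,
\]
which do not depend on the choice of an isomorphism $Y\cong a_sX$. Right
blocks are defined in the same way.

\subsection{Exchange maps}

\begin{lemma}\label{lem:exchange}
If $X$, $a_sX$ and $Xa_t$ are simple, exactly one of the following holds.
\begin{enumerate}
\item[(i)] The object $a_sXa_t$ is simple, and
$Z\boxtimes Z'\mapsto\iota_s(Z)X\iota_t(Z')$ identifies the bimodule
$\Fib\boxtimes\Fib$ with the span of $X$, $a_sX$, $Xa_t$, $a_sXa_t$.
\item[(ii)] We have $a_sX\cong Xa_t$. There is a unique natural isomorphism
$e(Z):\iota_s(Z)X\to X\iota_t(Z)$ such that
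$e(ZZ')=(e(Z)\otimes\iota_t(Z'))(\iota_s(Z)\otimes e(Z'))$. It identifies the
span of $X$ and $a_sX$ with the regular bimodule $\Fib$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
 \dim\End(a_sXa_t)=\dim\Hom(X\oplus a_sX,\,X\oplus Xa_t)
 =1+\dim\Hom(a_sX,Xa_t),
\]
which gives the dichotomy. In case (i), the four objects $Y$ are told apart by
which of $a_sY$ and $Ya_t$ are simple. In case (ii), identify the right
$t$-block of $X$ with $\Fib$. Left multiplication through $\iota_s$ preserves
this block and acts by right module endofunctors, so it defines a tensor
functor $\Fib\to\Fib$. The families $e$ are precisely the monoidal
isomorphisms from this functor to the identity. Now apply
Lemma~\ref{lem:rigid}.
\end{proof}

In case (ii) we call $e_X:=e(\tau):a_sX\to Xa_t$ the \emph{exchange map}. By
uniqueness, exchange maps are natural in $X$ and are preserved by tensor
equivalences that respect the family. For the same reason $e_\one=\id$, and
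\begin{equation}\label{eq:mult}
 e_{XY}=(X\otimes e_Y)(e_X\otimes Y)
\end{equation}
whenever $e_X:a_sX\to Xa_r$, $e_Y:a_rY\to Ya_t$ and $e_{XY}$ are all defined.

\section{The Coxeter group of a Fibonacci family}\label{sec:coxeter}

Let $\cC$ be a fusion category generated by a Fibonacci family. We identify a
word $s_1\cdots s_k$ in $S$ with the object $a_{s_1}\cdots a_{s_k}$. If a
tensor product is simple, then so is each factor.

\begin{proposition}\label{prop:coxeter}
There are a finite Coxeter system $(W,S)$ and a bijection $w\mapsto X_w$ from
$W$ to $\Irr(\cC)$ with the following properties. A word is simple if and only
if it is a reduced expression of some $w$, and it is then isomorphic to $X_w$.
Moreover
\[
 a_sX_w\cong\begin{cases}X_{sw},&sw>w,\\ X_{sw}\oplus X_w,&sw<w,\end{cases}
\]
and similarly on the right. In particular, $X_w$ has Frobenius--Perron
dimension $\ph^{\ell(w)}$.
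\end{proposition}

\begin{proof}
Let $X=s_1\cdots s_k$ be a simple word such that $a_sX$ is not simple. Take
the least $j$ for which $ss_1\cdots s_j$ is not simple.
Lemma~\ref{lem:exchange} gives $ss_1\cdots s_{j-1}\cong s_1\cdots s_j$. Hence
\begin{equation}\label{eq:delete}
 X\cong a_sY,\qquad a_sX\cong Y\oplus X,\qquad
 Y=s_1\cdots\widehat{s_j}\cdots s_k .
\end{equation}
By induction, every word is a sum of simple words. So every simple object is
a word, and its length is determined by its Frobenius--Perron dimension. By
\eqref{eq:delete}, the left $s$-blocks partition $\Irr(\cC)$ into pairs. Let
$L_s$ be the involution that swaps each pair, and define $R_t$ from the right
$t$-blocks.

Apply Lemma~\ref{lem:exchange} to a shortest object in an orbit of
$\langle L_s,R_t\rangle$. The orbit has four or two elements, and in either
case $L_s$ and $R_t$ commute on it. The groups $W=\langle L_s\rangle$ and
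$\langle R_t\rangle$ therefore commute. Both are transitive, because every
simple object is a word. Hence $W$ acts simply transitively.

Write $s$ for $L_s$ and put $X_w=w(\one)$. Then $R_tX_w=X_{wt}$. Each $L_s$
changes the length of an object by one, and raises it exactly when
multiplication by $a_s$ keeps the object simple. So the simple words are the
reduced expressions. Finally, \eqref{eq:delete} is the exchange condition,
and (C1) applies.
\end{proof}

The order $m_{st}$ of $st$ is thus the length of the first alternating
relation between $a_s$ and $a_t$. The two cases of Lemma~\ref{lem:exchange}
describe the double cosets $\langle s\rangle w\langle t\rangle$ with
$sw\ne wt$ and with $sw=wt$, respectively.

\section{Two generators: closed walks and the obstruction}\label{sec:walks}

\begin{theorem}\label{thm:obstruction}
For a Fibonacci family in a fusion category, $m_{st}\le3$ for all $s,t$.
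\end{theorem}

We may assume that $\cC$ is generated by two Fibonacci objects $a,b$. We use
the same letters for the generators of the dihedral group $W$, and write $m$
for the order of $ab$.

\subsection{A module of closed walks}

Put $(x_1,\dots,x_6)=(a,b,a,b,a,b)$ and
\[
 V=\bigoplus_{w_0,\dots,w_5\in W}\ \bigotimes_{i=1}^6
 \Hom(X_{w_{i-1}},\,x_iX_{w_i}),\qquad w_6=w_0 .
\]
Consider arbitrary objects $Y_0,\dots,Y_5,Y_6=Y_0$ and morphisms
$f_i:Y_{i-1}\to x_iY_i$. They define a vector $[f_1,\dots,f_6]\in V$ as
follows. Decompose each $Y_i$ into simple objects, and sum the tensors
\[
 \bigotimes_{i=1}^6\,(x_i\otimes p_i)\,f_i\,j_{i-1}
\]
over all choices of one summand in each $Y_i$, with inclusion $j_i$ and
projection $p_i$. The result does not depend on the decompositions, because
the inclusions and projections for a given simple object are dual bases.

For $Y\in\cC$ define an operator on $V$ by
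\[
 T_Y[f_1,\dots,f_6]=[f_1\otimes Y,\dots,f_6\otimes Y].
\]
This is a definition when the $Y_i$ are simple, and it follows for all $Y_i$
by decomposing them. Thus $T_Y$ depends only on the class of $Y$, it is
additive in $Y$, and $T_{Y'}T_Y=T_{YY'}$. So $V$ is a right $K_0(\cC)$-module.
The cyclic shift $\zeta$ of the six factors by two places commutes with every
$T_Y$. The space $V^\zeta$ of invariants is therefore a submodule.

By Proposition~\ref{prop:coxeter}, $V$ is a sum of lines, one for each
\emph{closed walk} $(w_0,\dots,w_5)$. The $i$th step of such a walk has colour
$x_i$. It is either a move $w_i=x_iw_{i-1}$, up or down, or a \emph{pause}
$w_i=w_{i-1}$, which is allowed when $x_iw_i<w_i$.

\begin{lemma}\label{lem:entries}
Let $t\in\{a,b\}$.
\begin{enumerate}
\item[(i)] The operator $T_t$ connects only walks with the same sequence of
cosets $w_i\langle t\rangle$.
\item[(ii)] The diagonal entry of $T_t$ at a walk is $0$ unless $w_it<w_i$ for
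all $i$. In that case it is $\psi^N$, where $N$ is the number of pauses with
$x_iw_i=w_it$.
\end{enumerate}
\end{lemma}

\begin{proof}
The summands of $X_wa_t$ are indexed by elements of $w\langle t\rangle$, which
gives (i). The object $X_w$ occurs among them only if $wt<w$. It then occurs
once, with inclusion and projection the right-hand versions of $\Delta_t$ and
$\mu_t$. So, when all $w_it<w_i$, the diagonal entry is $\prod_i\kappa_i$,
where
\[
 (x_i\otimes\mu_t)(f_i\otimes a_t)\Delta_t=\kappa_if_i .
\]
We compute $\kappa_i$ in the bimodule that Lemma~\ref{lem:exchange} attaches
to $\langle x_i\rangle w_i\langle t\rangle$. If this is $\Fib\boxtimes\Fib$,
then $f_i$ has the form $g\boxtimes\id_\tau$, and $\kappa_i=1$. If it is
$\Fib$, then $x_iw_i=w_it$ and both ends of the step are $\tau$. The step is
then a pause, $f_i$ is a multiple of $\Delta$, and $\kappa_i=\psi$ by
\eqref{eq:triangle}.
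\end{proof}

\subsection{The six invariant vectors}

Suppose that $m\ge4$. Let $c$ be the longest element of $W$, and use the
labels
\[
 \bar2=abc,\qquad \bar1=bc,\qquad 0=c,\qquad 1=ac,\qquad 2=bac .
\]

An element other than $c$ has at most one left descent. So after an upward
move or a pause, a walk must climb until it reaches $c$. In particular, every
closed walk visits $c$. Between consecutive visits it goes down $k\ge0$ steps,
pauses, and climbs back, which takes $2k+1$ steps. The only other possibility
is to pass through the identity, and that takes $2m>6$ steps.

A closed walk is thus a cyclic sequence of such excursions, of lengths
$(1,1,1,1,1,1)$, $(3,1,1,1)$, $(3,3)$ or $(5,1)$. Each excursion is determined
by its length and its first colour. Up to $\zeta$, this leaves the six walks
$\gamma_i$ in the second column below. The other columns are explained next.
\begin{equation}\label{eq:table}
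\begin{array}{c|c|c|c|c}
 i&\gamma_i&\text{cosets of }\langle t_+\rangle&(T_+)_{ii}&(T_-)_{ii}\\ \hline
 1&0\,0\,0\,0\,0\,0&0\,0\,0\,0\,0\,0&\psi^3&\psi^3\\
 2&0\,1\,1\,0\,0\,0&0\,0\,0\,0\,0\,0&1-\psi^3&\psi^2\\
 3&0\,0\,\bar1\,\bar1\,0\,0&0\,0\,\bar1\,\bar1\,0\,0&\psi^2&1-\psi^3\\
 4&0\,1\,1\,0\,\bar1\,\bar1&0\,0\,0\,0\,\bar1\,\bar1&0&0\\
 5&0\,1\,2\,2\,1\,0&0\,0\,\bar1\,\bar1\,0\,0&0&\psi\\
 6&0\,0\,\bar1\,\bar2\,\bar2\,\bar1&0\,0\,\bar1\,\bar2\,\bar2\,\bar1&\psi&0
\end{array}
\end{equation}
The line of $\gamma_1$ is spanned by a vector $v_1=[f,g,f,g,f,g]$, which
$\zeta$ fixes. The other five orbits are free, and we let $v_i$ be the orbit
sum of a nonzero vector on the line of $\gamma_i$. Then $v_1,\dots,v_6$ is a
basis of $V^\zeta$.

Let $t_+,t_-$ be the generators with $ct_+=ac$ and $ct_-=bc$. Write $T_\pm$
for their actions on $V^\zeta$.

\begin{lemma}\label{lem:table}
The matrix of $T_+$ is block diagonal for the partition
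$\{1,2\},\{3,4,5\},\{6\}$, and that of $T_-$ for $\{1,3\},\{2,4,6\},\{5\}$.
Their diagonal entries are those in \eqref{eq:table}.
\end{lemma}

\begin{proof}
The relevant cosets of $\langle t_+\rangle$ are $\{0,1\}$, $\{\bar1,2\}$ and
$\{\bar2,abac\}$, with the longer element first. The third column of
\eqref{eq:table} names each coset by that element. Comparing its rows up to
$\zeta$ gives the partition for $T_+$, by Lemma~\ref{lem:entries}(i).

The possible pauses at $0,\bar1,\bar2$ have colours $a$ or $b$, $a$, and $b$,
respectively. Among them, only the $a$-pause at $0$ satisfies $xw=wt_+$.
Indeed, at $\bar1$ this equation reads $ab=ba$, and at $\bar2$ it reads
$bab=aba$. So Lemma~\ref{lem:entries}(ii) gives the diagonal entries
$\psi^3,\psi^2,0,0,\psi$ on $V$ at
$\gamma_1,\gamma_3,\gamma_4,\gamma_5,\gamma_6$. These are also the diagonal
entries on $V^\zeta$. For $i=1$ this is clear. For $i\ge3$, the three shifts
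of $\gamma_i$ have different coset sequences and so are not connected to one
another.

The block on $v_1,v_2$ satisfies $T^2=T+1$. It is not scalar, since $\psi^3$
is neither $\ph$ nor $\psi$. Its trace is therefore $\ph+\psi=1$, which gives
the remaining entry $1-\psi^3$.

Interchanging $a$ and $b$, and shifting by one step, swaps the orbits
$2\leftrightarrow3$ and $5\leftrightarrow6$ and fixes the other two. This
gives the statements about $T_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Suppose $m\ge4$. No two indices lie in a common block for both $T_+$ and
$T_-$. Only diagonal entries therefore contribute to the trace of a product,
and $\psi^2=\psi+1$ gives
\begin{equation}\label{eq:trace}
 \Tr\bigl((T_+-\psi)(T_--\psi)\bigr)
 =(\psi^3-\psi)^2+2(1-\psi^3-\psi)(\psi^2-\psi)+\psi^2=3-2\psi .
\end{equation}
Apply to the matrices of the module $V^\zeta$ an automorphism of $\CC$ that
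sends $\psi$ to $\ph$. The result is another module over the ring $K_0(\cC)$.
On it, the product of $\ph-a$ and $\ph-b$ has trace
\[
 3-2\ph=2-\sqrt5<0 .
\]
But $K_0(\cC)\otimes\CC$ is a finite-dimensional $C^*$-algebra, acting on
itself with orthonormal basis $\Irr(\cC)$. Its elements $a,b$ are self-adjoint
with spectrum $\{\ph,\psi\}$. So in every finite-dimensional module, $\ph-a$
and $\ph-b$ are positive semidefinite for a suitable inner product, and the
trace of their product is nonnegative. This is a contradiction.
\end{proof}

\section{Marked uniqueness and transitive families}\label{sec:unique}

Let $\cC$ again be generated by an arbitrary Fibonacci family. By
Theorem~\ref{thm:obstruction}, the graph of the family is the Coxeter graph of
$W$ and determines $W$.

\subsection{The braid isomorphisms}

For $s\ne s'$, let $\alpha$ and $\alpha'$ be the alternating words of length
$m=m_{ss'}$ that begin with $s$ and $s'$. Write $\alpha=s\beta$ and
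$\alpha'=\beta r$, and put
\[
 U_{ss'}=e_\beta:\alpha\longrightarrow\alpha' .
\]

\begin{lemma}\label{lem:inverse}
We have $U_{s's}=U_{ss'}^{-1}$.
\end{lemma}

\begin{proof}
Put $a=a_s$ and $b=a_{s'}$, and let $c$ be a simple object isomorphic to
$\alpha$. It is an upper object for both generators. For a word $x$ in
$s,s'$, iterating the maps $\Delta_s,\Delta_{s'}$ and $\mu_s,\mu_{s'}$ gives
$\Delta_x:c\to xc$ and $\mu_x:xc\to c$, with $\mu_x\Delta_x=\id$. For a
morphism $f:x\to y$ between such words, put
\[
 \langle f\rangle=\mu_y(f\otimes c)\Delta_x\in\End(c)=\CC .
\]
We claim that $\langle U_{ss'}\rangle=\langle U_{ss'}^{-1}\rangle$, and that
this number is $1$ if $m=2$ and $\psi$ if $m=3$. The claim applies equally to
$U_{s's}$. It then gives
$\langle U_{ss'}\rangle=\langle U_{s's}^{-1}\rangle\ne0$, and the lemma
follows because $\Hom(\alpha,\alpha')$ is one-dimensional.

The half-braiding of Lemma~\ref{lem:exchange}(ii) makes $\beta\otimes-$ a
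module functor, from $\cC$ with the left action of $\iota_r$ to $\cC$ with the
left action of $\iota_s$. Take its component from the left $r$-block of $c$ to
the left $s$-block of $c$. Identify both blocks with $\Fib$, so that $c$
becomes $\tau$. The component is then $-\otimes Z$, with the associator as its
module structure, where $Z$ is the image of the lower object. We find $Z$
directly.
\begin{itemize}
\item If $m=2$, then $\beta=b$, the lower object is $b$, and the target block
is $\{b,c\}$. Since $bb\cong\one\oplus b$, we have $Z=\one$.
\item If $m=3$, then $\beta=ba$, the lower object is $ab$, and the target
block is $\{ba,c\}$. Since $baab\cong\one\oplus b\oplus c$, we have $Z=\tau$.
\end{itemize}
The maps $\Delta_\beta$ and $\mu_\beta$ become maps $\delta:\tau\to\tau Z$ and
$\nu:\tau Z\to\tau$ with $\nu\delta=\id$. Hence
\[
 \langle U_{ss'}\rangle=\nu(\mu\otimes Z)(\tau\otimes\delta)\Delta,\qquad
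 \langle U_{ss'}^{-1}\rangle=\mu(\tau\otimes\nu)(\Delta\otimes Z)\delta .
\]
For $Z=\one$, both equal $1$. For $Z=\tau$, the maps $\delta,\nu$ are
reciprocal multiples of $\Delta,\mu$, and both equal $\psi$ by
\eqref{eq:triangle}.
\end{proof}

A \emph{move} is an isomorphism between reduced words of the form
$p\otimes e_x\otimes q$, with $p,x,q$ words, or the inverse of one. We say
that it \emph{spares the first letter} if $p$ is nonempty, and \emph{spares
the last letter} if $q$ is nonempty.

\begin{lemma}\label{lem:coherence}
Any two reduced words for $w\in W$ are joined by a chain of moves, and the
composite isomorphism does not depend on the chain.
\end{lemma}

\begin{proof}
A chain exists by (C2). For independence we use induction on $\ell(w)$, and
may assume $\ell(w)\ge2$. By induction, the moves that spare the first letter
identify all reduced words for $w$ beginning with $s$ with a single object
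$A_s$. In the same way, those ending with $t$ form a single object $B_t$.

For each left descent $s$ and right descent $t$ of $w$, we define
$g_{ts}:A_s\to B_t$. If $sw\ne wt$, then $w$ has a reduced word $spt$, which
represents both $A_s$ and $B_t$. Let $g_{ts}$ be the resulting identification;
by induction it does not depend on $p$. If $sw=wt$, then $w$ has no such word,
and we let $g_{ts}$ be the exchange map of $X_{sw}$.

A move that spares neither the first nor the last letter is some
$g_{ts}^{\pm1}$. It is therefore enough to find isomorphisms $h_s:A_s\to X_w$
and $h^t:B_t\to X_w$ with $h^tg_{ts}=h_s$ for all $s,t$. These exist provided
that, for $s\ne s'$, the map $g_{ts'}^{-1}g_{ts}$ does not depend on $t$.

Let $v$ be the shortest element of $\langle s,s'\rangle w$, and choose a
reduced word for it. By (C3), $\alpha v$ and $\alpha'v$ are reduced words for
$w$, representing $A_s$ and $A_{s'}$. We show that
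\begin{equation}\label{eq:braid}
 g_{ts'}^{-1}g_{ts}=U_{ss'}\otimes v .
\end{equation}
As a map $A_s\to A_{s'}$, the right side does not depend on the word chosen
for $v$.

If $vt<v$, choose that word to end with $t$. Then $U_{ss'}\otimes v$ spares
the last letter, and \eqref{eq:braid} holds by the definition of $B_t$.

If $vt>v$, then $vt$ is not shortest in its coset, because $wt<w$. By (C3),
$vt=rv$ with $r\in\{s,s'\}$. Lemma~\ref{lem:inverse} makes \eqref{eq:braid}
symmetric in $s$ and $s'$. So we may assume that $r$ is the last letter of
$\alpha'$, that is, $\alpha=s\beta$ and $\alpha'=\beta r$. Represent $B_t$ by
$\beta vt$. The move $\beta\otimes e_v:\alpha'v\to\beta vt$ spares the first
letter, so it equals $g_{ts'}$. On the other hand $sw=\beta v=wt$, so
\eqref{eq:mult} gives
\[
 g_{ts}=e_{\beta v}=(\beta\otimes e_v)(e_\beta\otimes v)
 =g_{ts'}\,(U_{ss'}\otimes v). \qedhere
\]
\end{proof}

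\subsection{The uniqueness theorem}

\begin{theorem}\label{thm:unique}
Let $\cC$ and $\cC'$ be fusion categories generated by Fibonacci families
$(a_s)_{s\in S}$ and $(a'_s)_{s\in S}$ with the same graph. There is a tensor
equivalence $\cC\to\cC'$ sending each $a_s$ to an object isomorphic to $a'_s$.
Any two such equivalences are related by a unique monoidal isomorphism.
\end{theorem}

\begin{proof}
\emph{Existence.} The two categories have the same Coxeter system. Write $p'$
for the word $p$ read in $\cC'$. Choose a linear equivalence
$\Phi:\cC\to\cC'$ with $\Phi(X_w)\cong X'_w$ for all $w$ and
$\Phi(\one)=\one$. By Lemma~\ref{lem:coherence} in both categories, there are
isomorphisms $i_p:\Phi(p)\to p'$, one for each reduced word $p$, that
intertwine all moves. We take $i_\varnothing=\id$.

Consider a left $s$-block with lower word $p$, and the corresponding block of
$\cC'$. Both are identified with $\Fib$, and then $i_p$ and $i_{sp}$ identify
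$\Phi$ with the identity functor. This makes $\Phi$ a left module functor on
the block. The structure does not depend on the word $p$, since the maps $i$
intertwine moves. Doing the same on all left and right blocks, we obtain
natural isomorphisms
\[
 l_s:\Phi(a_sX)\to a'_s\Phi(X),\qquad r_t:\Phi(Xa_t)\to\Phi(X)a'_t
 \qquad(X\in\cC).
\]
They commute:
\begin{equation}\label{eq:bimodule}
 (a'_s\otimes r_t)\,l_s=(l_s\otimes a'_t)\,r_t
 \quad\text{on }\Phi(a_sXa_t).
\end{equation}
It is enough to check this on each double coset
$\langle s\rangle p\langle t\rangle$, with $p$ shortest. In case (i) of
Lemma~\ref{lem:exchange}, the maps $i_p,i_{sp},i_{pt},i_{spt}$ identify
$(\Phi,l_s,r_t)$ with the identity functor of the bimodule
$\Fib\boxtimes\Fib$. In case (ii), the maps $i_{sp}$ and $i_{pt}$ intertwine
$e_p$ and $e_{p'}$. So the left and right identifications agree, and
$(\Phi,l_s,r_t)$ is the identity functor of the bimodule $\Fib$.

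For an arbitrary word $p$, define $j_p:\Phi(p)\to p'$ by $j_\varnothing=\id$
and $j_{sp}=(a'_s\otimes j_p)\,l_s$. At $X=\one$ we have $l_t=i_t=r_t$. Hence
\eqref{eq:bimodule} and induction on $p$ give
$j_{pt}=(j_p\otimes a'_t)\,r_t$. For $f:p\to q$ put
$\widehat\Phi(f)=j_q\Phi(f)j_p^{-1}$. Naturality of $l_s$ and $r_t$ gives
\[
 \widehat\Phi(a_s\otimes f)=a'_s\otimes\widehat\Phi(f),\qquad
 \widehat\Phi(f\otimes a_t)=\widehat\Phi(f)\otimes a'_t .
\]
Thus $\widehat\Phi$ is a strict monoidal equivalence between the categories of
words. Every object is a direct sum of words, so $\widehat\Phi$ extends to a
tensor equivalence $\cC\to\cC'$.

\emph{Uniqueness.} Let $\Psi$ be a tensor autoequivalence of $\cC$ with
$\Psi(a_s)\cong a_s$ for all $s$. Lemma~\ref{lem:rigid} gives unique monoidal
isomorphisms $\Psi\iota_s\cong\iota_s$. Tensoring their components gives
isomorphisms $\Psi(p)\to p$ for all words $p$. These are the only candidates
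for a monoidal isomorphism $\Psi\cong\id$, and we must check that they are
natural.

They are natural for the morphisms of each copy of $\Fib$. They are natural
for exchange maps, by the uniqueness in Lemma~\ref{lem:exchange}. These two
kinds of morphism, with the inverse exchange maps, generate all morphisms
between words. Indeed, by \eqref{eq:delete} they split every word into reduced
words, and by Lemma~\ref{lem:coherence} they connect any two isomorphic
reduced words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $a,b$ be the images of the two generators. If $a\cong b$, then
Lemma~\ref{lem:rigid} identifies the quotient with the functor
$\Fib*\Fib\to\Fib$ that is the identity on both factors. Otherwise the first
alternating relation has length $2$ or $3$, by Theorem~\ref{thm:obstruction}.
These lengths occur in $\Fib\boxtimes\Fib$ and $\TT$. By
Theorem~\ref{thm:unique} and Lemma~\ref{lem:rigid}, each occurs for only one
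quotient.
\end{proof}

\begin{theorem}\label{thm:blocks}
Let $\cB$ be a fusion category generated by a Fibonacci family indexed by $S$.
Suppose that the tensor autoequivalences of $\cB$ permuting the family act
transitively on $S$. Then the graph either has no edges or is a perfect
matching $M$. Accordingly $\cB\simeq\Fib^{\boxtimes S}$ or
$\cB\simeq\TT^{\boxtimes M}$, compatibly with the families.
\end{theorem}

\begin{proof}
By (C4) the graph is a finite forest, so some vertex has degree at most one.
By transitivity, all vertices have that degree. The stated Deligne product
carries a generating Fibonacci family with the same graph, so
Theorem~\ref{thm:unique} applies.
\end{proof}

\section{Classification of the pointed composites}\label{sec:classification}

Fix $G$ and a normalized cocycle $\Omega$. All cochains below are normalized
and take values in $\CC^\times$.

\begin{definition}\label{def:datum}
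A \emph{datum} $D=(q,\omega,\eta,K,n)$ consists of
\begin{itemize}
\item a surjection $q:G\to H$, a $3$-cocycle $\omega$ on $H$, and a
$2$-cochain $\eta$ on $G$ with $d\eta=\Omega/q^*\omega$;
\item a subgroup $K\le H$ and an element $n\in N_H(K)/K$ with $n^2=1$.
\end{itemize}
Two data are \emph{equivalent} if there are an isomorphism $\theta:H\to H'$, a
$2$-cochain $\kappa$ on $H$ and a $1$-cochain $\lambda$ on $G$ such that
\[
 q'=\theta q,\qquad \theta(K)=K',\qquad \theta(n)=n',\qquad
 d\kappa=\omega/\theta^*\omega',\qquad \eta\cdot q^*\kappa=\eta'\cdot d\lambda .
\]
\end{definition}

The pair $(q,\eta)$ is a dominant tensor functor
$\Vec_G^\Omega\to\Vec_H^\omega$. The pair $(\theta,\kappa)$ is a tensor
equivalence between two targets, and $\lambda$ is a monoidal isomorphism
between the two resulting functors \cite[Section~2.6]{EGNO}.

The $H$-equivariant involutions of $S=H/K$ are the maps $s\mapsto sn$ with $n$
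as above, and they have no fixed point unless $n=1$. So $n$ amounts to an
$H$-invariant graph on $S$ of degree at most one. Let $\cB_D$ be the Deligne
product in Theorem~\ref{thm:pointed}, with its Fibonacci family
$(a_s)_{s\in S}$ having this graph.

\begin{lemma}\label{lem:action}
There is a categorical action $\rho$ of $H$ on $\cB_D$ with
$\rho_h(a_s)\cong a_{hs}$. Let $\cB'$ be generated by a Fibonacci family with
the same graph and carry an action with the same property. Then every tensor
equivalence $T:\cB_D\to\cB'$ matching the families has a unique
$H$-equivariant structure.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:unique}, applied to the families $(a_s)$ and $(a_{hs})$,
gives the functors $\rho_h$. It also gives unique monoidal isomorphisms
$\rho_g\rho_h\cong\rho_{gh}$ and $T\rho_h\cong\rho'_hT$. Each coherence axiom
equates two monoidal isomorphisms between the same two functors, so it holds
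by uniqueness.
\end{proof}

The crossed product $\cB_D\rtimes^\omega H$ is the fusion category whose
objects are sums of pairs $(X,h)$, with
$(X,g)(Y,h)=(X\rho_g(Y),gh)$. Its associator is the one given by the action,
multiplied by $\omega$ \cite{Gal}. The objects $(\one,h)$ span a copy of
$\Vec_H^\omega$. The functor $\iota_K$ attached to the base point $K\in S$,
together with $(q,\eta)$, defines
\[
 F_D:\Fib*\Vec_G^\Omega\longrightarrow\cB_D\rtimes^\omega H .
\]
Conjugation by $(\one,h)$ sends $a_K$ to $a_{hK}$, so $F_D$ is dominant. The
precise form of Theorem~\ref{thm:pointed} is the following.

\begin{theorem}\label{thm:precise}
The assignment $D\mapsto F_D$ induces a bijection from equivalence classes of
data to equivalence classes of finite composites of $\Fib$ with
$\Vec_G^\Omega$.
\end{theorem}

\begin{proof}
\emph{The datum of a composite.} Let $F$ be a finite composite with target
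$\cE$, and put $a=F(\tau)$. The image of the pointed factor has simple objects
$u_h$, indexed by a quotient $q:G\to H$. Choose isomorphisms
$\pi_{g,h}:u_gu_h\to u_{gh}$. They identify this image with some
$\Vec_H^\omega$, and the restriction of $F$ with a pair $(q,\eta)$.

Let $K$ be the stabilizer of the class of $a$ under conjugation. The objects
$a_{hK}=u_hau_h^{-1}$ form a Fibonacci family indexed by $H/K$. Let $\cB$ be
the subcategory they generate. Conjugation acts on $\cB$ and permutes the
family transitively. By Theorem~\ref{thm:blocks}, its graph is given by an
element $n$. This defines a datum $D$.

An equivalence of composites restricts to an equivalence of the pointed images
under $\Vec_G^\Omega$. It also matches the Fibonacci generators, hence their
stabilizers and the graphs of their conjugates. So the class of $D$ depends
only on the class of $F$. By construction, the datum of $F_D$ is $D$.

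\emph{Every composite is equivalent to $F_D$.} Let $\rho_h$ be conjugation by
$u_h$, so that $u_hY\cong\rho_h(Y)u_h$ canonically for $Y\in\cB$. Moving
pointed letters to the right shows that every simple object of $\cE$ has the
form $Xu_h$ with $X\in\Irr(\cB)$. If $Xu_g\cong Yu_h$, then $u_{gh^{-1}}$ is a
summand of $X^*Y$ and so lies in $\cB$. By Proposition~\ref{prop:coxeter}, the
only invertible object of $\cB$ is $\one$. Hence $g=h$ and $X\cong Y$. Thus
$(X,h)\mapsto Xu_h$ is a linear equivalence $\cB\rtimes^\omega H\to\cE$.

Give it the tensorator
\[
 Xu_gYu_h\longrightarrow X\rho_g(Y)u_gu_h
 \xrightarrow{\ \pi_{g,h}\ }X\rho_g(Y)u_{gh}.
\]
The compositor $\rho_g\rho_h\cong\rho_{gh}$ is the one induced by $\pi_{g,h}$.
So the two ways of reducing a product of three such objects differ only by the
associativity defect $\omega$ of the maps $\pi$. The equivalence is therefore
monoidal, and it restricts to the inclusions of $\cB$ and $\Vec_H^\omega$. By
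Theorem~\ref{thm:blocks} and Lemma~\ref{lem:action}, $\cB$ is equivariantly
equivalent to $\cB_D$, compatibly with the families. Hence $F\simeq F_D$.

\emph{Equivalent data give equivalent composites.} Let
$(\theta,\kappa,\lambda)$ be an equivalence from $D$ to $D'$. Then
$hK\mapsto\theta(h)K'$ is an isomorphism of graphs. By
Theorem~\ref{thm:unique} and Lemma~\ref{lem:action}, it lifts to a
$\theta$-equivariant tensor equivalence $T:\cB_D\to\cB_{D'}$. The functor
$(X,h)\mapsto(TX,\theta(h))$, with its tensorator multiplied by $\kappa$, is a
tensor equivalence of the crossed products. It intertwines the pointed factors
by means of $\lambda$, and the Fibonacci factors by Lemma~\ref{lem:rigid}.
\end{proof}

\begin{remark}\label{rem:data}
A datum in \cite[Definition~9.1]{HL1} is one of ours together with a
categorical action on the marked category $\cB_D$ and coherent cells
$\rho_h\iota_s\cong\iota_{hs}$. An equivalence there is one of ours together
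with a tensor equivalence $T$ covering $hK\mapsto\theta(h)K'$ and coherent
cells $T\iota_s\cong\iota'_{\theta(s)}$ and
$T\rho_h\cong\rho'_{\theta(h)}T$. By Lemma~\ref{lem:rigid},
Theorem~\ref{thm:unique} and Lemma~\ref{lem:action}, all these additional
items exist, and their coherence equations hold by uniqueness. Forgetting them
is thus a bijection on equivalence classes, and Theorem~\ref{thm:precise}
gives \cite[Theorem~9.4]{HL1} as stated there.
\end{remark}

\section{Examples}

Let $G=\Z/p\Z$ with $p$ prime. The quotient $H=1$ occurs exactly when $\Omega$
is a coboundary. Since $H^2(G,\CC^\times)=0$, it then gives a single
composite, with target $\Fib$. For $H=G$, the pair $(\omega,\eta)$ is unique
up to equivalence. The choices $K=G$ and $K=1$, with $n=1$, give
\[
 \Fib\boxtimes\Vec_G^\Omega\qquad\text{and}\qquad
 \Fib^{\boxtimes p}\rtimes^\Omega G .
\]
For odd $p$ there are no others. In particular, $\Fib*\Vec_{\Z/3\Z}$ has
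exactly three finite quotients. For $p=2$, the choice $K=1$ and $n\ne1$ adds
$\TT\rtimes^\Omega\Z/2\Z$.

\section{Other fields of characteristic zero}\label{sec:fields}

Let $\Bbbk$ be a field of characteristic zero with a chosen root $\psi$ of
$x^2=x+1$, and define $\Fib$ over $\Bbbk$ by \eqref{eq:F}. As targets we allow
all finite semisimple rigid $\Bbbk$-linear tensor categories with
$\End(\one)=\Bbbk$. The following recovers the classifications of
\cite[Section~11]{HL1}.

\begin{theorem}
The category $\TT$ has a split form over $\Bbbk$. With this form, and with
cochains valued in $\Bbbk^\times$, Theorems~\ref{thm:two}
and~\ref{thm:pointed} hold over $\Bbbk$. All the targets are split.
\end{theorem}

\begin{proof}
In Sections~\ref{sec:prelim} and~\ref{sec:coxeter}, read ``simple'' as
``having endomorphism ring $\Bbbk$''. The dimension counts are unchanged, and
\eqref{eq:delete} shows that a category generated by a Fibonacci family is
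split. In Section~\ref{sec:walks}, the entries of the module $V^\zeta$ lie in
a finitely generated subfield of $\Bbbk$. Embed it in $\CC$ with
$\psi\mapsto\ph$; then \eqref{eq:trace} gives the same contradiction.
Sections~\ref{sec:unique} and~\ref{sec:classification} use no property of the
field, and the objects $Xu_h$ have endomorphism ring $\Bbbk$.

It remains to define $\TT$ over $\Bbbk_0=\Q(\sqrt5)$, since we can then extend
scalars along either embedding. In the complex category, call a morphism
between words \emph{rational} if it is generated over $\Bbbk_0$ by the
$\Bbbk_0$-morphisms of the two copies of $\Fib$, the exchange maps and their
inverses. For $\sigma\in\Aut(\CC/\Bbbk_0)$, apply Theorem~\ref{thm:unique} to
$\TT$ and its $\sigma$-twist. This gives a $\sigma$-semilinear tensor
autoequivalence. By Lemmas~\ref{lem:rigid} and~\ref{lem:exchange}, we may take
it to fix all words and all rational morphisms. So a rational endomorphism of
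a reduced word is a scalar fixed by every $\sigma$, and lies in $\Bbbk_0$.

Every word splits into six chosen reduced words by rational morphisms. The
rational morphisms therefore form a $\Bbbk_0$-structure on each Hom space, and
they include the duality maps. The additive envelope of the resulting category
is the required form.
\end{proof}

\section{Conclusion}

The classification depends on the Fibonacci associator in two ways. Its
off-diagonal entries make $\Fib$ rigid, and this supplies the exchange maps.
Its diagonal entry $\psi$ gives both the trace \eqref{eq:trace} and the
agreement of the two braid isomorphisms. The arguments above prove
nonexistence and uniqueness only. They do not construct $\TT$, or the
categories attached to larger ADE graphs in \cite{HL2}.

The module of closed walks can be formed for any word in any fusion category,
and it requires no pivotal structure. It may therefore also be useful for the
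composites with the Ising category proposed in \cite{HL1}.

\end{document}
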